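\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\H{\widetilde{H}}
\def\X{\mathsf{X}}
\def\Y{\mathsf{Y}}
\def\L{\mathsf{L}}
\def\M{\mathsf{M}}
\def\N{\mathsf{N}}
\def\A{\mathsf{A}}
\def\U{\mathsf{U}}
\def\K{\mathsf{K}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\id{\operatorname{id}}

\title{A short proof of the mixed nerve theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em mixed nerve theorem} of Meunier and Montejano compares the homology of a simplicial complex with that of the nerve of a cover, under vanishing conditions on small intersections and on larger unions of members of the cover.

We give a short proof of this theorem, which uses only linear algebra and the exact sequence of a pair. It yields a surjection onto the homology of the nerve and is also valid over the integers. The same argument gives a nerve-theoretic proof of the polytopal generalization of Meshulam's lemma, as asked for by Meunier and Montejano.
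\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Nerve theorems extract information on a space from the intersection pattern of a cover. They usually assume that the intersections of members of the cover are topologically simple. Meunier and Montejano~\cite{MM} discovered that, from any chosen cardinality on, unions can take over the role of intersections.

The aim of this note is to prove their theorem in a simple way. Let $\Gamma=(\A_i)_{i\in I}$ be a finite family of subcomplexes of a simplicial complex $\X$, with repetitions allowed. For a nonempty $\sigma\subseteq I$, put
$$\A_\sigma=\bigcap_{i\in\sigma}\A_i\qquad\text{and}\qquad\U_\sigma=\bigcup_{i\in\sigma}\A_i.$$
The {\em nerve} $\N$ of $\Gamma$ is the simplicial complex whose nonempty simplices are the sets $\sigma$ such that $\A_\sigma$ has a vertex.

Unless stated otherwise, coefficients are taken in an arbitrary field $\F$.

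\begin{theorem}[Mixed nerve theorem]\label{thm:mixed}
Assume that $\Gamma$ covers $\X$, and let $-1\leq k\leq\ell$ be integers such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{inter} $\H_{k-|\sigma|}(\A_\sigma)=0$ for all $\sigma\in\N$ with $1\leq|\sigma|\leq k+1$,
\item\label{union} $\H_{|\sigma|-2}(\U_\sigma)=0$ for all $\sigma\in\N$ with $k+2\leq|\sigma|\leq\ell+1$.
\end{enumerate}
Then there is a surjective linear map $\H_\ell(\X)\to\H_\ell(\N)$. In particular, $\dim\H_\ell(\N)\leq\dim\H_\ell(\X)$.
\end{theorem}

The inequality is \cite[Theorem 1]{MM}. The case $k=\ell$ is due to Montejano~\cite{Mo} and refines the homological nerve theorem in~\cite{Me}. The only earlier proof of the full statement that we know is the original one. It first treats $k=-1$, by means of barycentric subdivisions, the acyclic carrier theorem, the order homotopy lemma, and the algebraic subdivision theorem. It then proceeds by induction on $k$. Each step requires an inner induction, which rebuilds the cover by attaching simplices that kill homology, and a Mayer--Vietoris lemma proved by a further induction.

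The proof below treats all values of $k$ at once and never modifies the cover. We place $\X$ and $\N$ in one complex $\Y$ having the homology of $\N$, and show that the cycles of $\N$ bound in $\Y$ modulo $\X$. Condition~\ref{inter} provides such fillings in dimension $k$. The key observation is that they can be chosen to be {\em linear} and {\em local}. Once this is known, condition~\ref{union} passes them from each dimension to the next.

The ingredients have a history. The complex $\Y$ is the relational join used by Yoon~\cite{Yo} to prove the classical nerve theorem; it is a variant of the biclique complex of Brun and Grinberg~\cite{BG}. The chain complex of $(\Y,\X)$ is a form of the Mayer--Vietoris double complex, and for $k=\ell$ our argument amounts to the usual diagram chase in it. The geometric series in Lemma~\ref{lem:fill} is the device of the homological perturbation lemma (see~\cite{Cr}). The passage from one dimension to the next is a carrier argument, like those of Bj\"orner~\cite{Bj03} and of~\cite[Section 2]{MM}.

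A second purpose of this note is to answer a question from~\cite{MM}: can the polytopal generalization of Meshulam's lemma given there be deduced from a nerve theorem? A {\em pseudomanifold} is a pure complex in which each ridge lies in exactly two facets, and any two facets are linked by a sequence of facets in which consecutive ones share a ridge. If the vertices of a complex $\K$ are partitioned into colour classes $V_0,\ldots,V_m$, a simplex is {\em colourful} when its vertices have distinct colours, and $\K_\sigma$ denotes the subcomplex induced by $\bigcup_{i\in\sigma}V_i$.

\begin{theorem}[{\cite[Theorem 2]{MM}, over a field}]\label{thm:poly}
Let $\K$ be coloured as above, and let $\M$ be a $d$-dimensional pseudomanifold on $\{0,\ldots,m\}$ with $\H_d(\M)\neq0$. If $\H_d(\K)=0$ and $\H_{|\sigma|-2}(\K_\sigma)=0$ for all nonempty $\sigma\in\M$, then $\K$ has at least $m-d$ colourful simplices of dimension $d+1$.
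\end{theorem}

Complexes are abstract and may be infinite. We count the empty set as a simplex of dimension $-1$ of every complex, so chain complexes are augmented and their homology is reduced homology. Thus $\H_{-1}$ vanishes exactly for complexes having a vertex, and $\H_p=0$ for $p<-1$. We write $\Y[V]$ for the subcomplex of $\Y$ induced by a set $V$ of vertices.

Sections~\ref{sec:fill} and~\ref{sec:mixed} contain the whole proof of Theorem~\ref{thm:mixed}. Theorem~\ref{thm:poly} is derived in Section~\ref{sec:poly}.

\section{A filling lemma}\label{sec:fill}

In this section, $\Y$ is any simplicial complex whose vertex set is partitioned into two sets $V$ and $W$. Let $Q$ be the chain complex of the pair $(\Y,\Y[V])$. It has a basis formed by the simplices meeting $W$, and its boundary map discards the faces contained in $V$.

Orient each simplex $\sigma\in\Y[W]$ and put $\L_\sigma=\{\tau\subseteq V\colon\tau\cup\sigma\in\Y\}$. For a chain $c$ of $\L_\sigma$, let $c*\sigma$ be the chain obtained by appending the vertices of $\sigma$ to each oriented simplex of $c$. Every $y\in Q_p$ can be written uniquely as a finite sum
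$$y=\sum_{\varnothing\neq\sigma\in\Y[W]}y_\sigma*\sigma,\qquad\text{with }y_\sigma\in C_{p-|\sigma|}(\L_\sigma),$$
and the boundary map is given by
\begin{equation}\label{eq:boundary}
\partial(c*\sigma)=(\partial c)*\sigma\pm c*\partial\sigma.\tag{$*$}
\end{equation}
For $S\subseteq W$, the chains $y$ such that $y_\sigma=0$ whenever $\sigma\not\subseteq S$ form a subcomplex $Q(S)$ of $Q$. Call a linear map {\em local} if it sends chains of $Q(S)$ to chains of $Q(S)$, for every $S$.

\begin{lemma}\label{lem:fill}
Let $k$ be an integer such that $\H_{k-|\sigma|}(\L_\sigma)=0$ for all nonempty $\sigma\in\Y[W]$. Then there is a local linear map $h\colon Q_k\to Q_{k+1}$ such that $\partial h(y)=y$ for every cycle $y\in Q_k$. In particular, $H_k(\Y,\Y[V])=0$.
\end{lemma}

\begin{proof}
We may assume $k\geq0$, since otherwise $Q_k=0$. For each $\sigma$, choose a linear map $s_\sigma\colon C_{k-|\sigma|}(\L_\sigma)\to C_{k-|\sigma|+1}(\L_\sigma)$ such that $\partial s_\sigma(c)=c$ for every cycle $c$: fill each element of a basis of the space of cycles, and extend linearly by zero on a complement. Define local maps $s\colon Q_k\to Q_{k+1}$ and $t\colon Q_k\to Q_k$ by
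$$s(y)=\sum_\sigma s_\sigma(y_\sigma)*\sigma\qquad\text{and}\qquad t=\id-\partial s.$$

The {\em height} of a chain $y\in Q_k$ is the largest $|\sigma|$ with $y_\sigma\neq0$, or $0$ if $y=0$. It is at most $k+1$. Let $y$ be a cycle of height $j\geq1$. By~\eqref{eq:boundary}, $t(y)$ has height at most $j$, and for $|\sigma|=j$ we have
$$\partial y_\sigma=(\partial y)_\sigma=0,\qquad\text{whence}\qquad t(y)_\sigma=y_\sigma-\partial s_\sigma(y_\sigma)=0.$$
So $t(y)$ is a cycle of smaller height. It follows that $t^{k+1}$ vanishes on all cycles.

The map $h=s\circ(\id+t+\cdots+t^k)$ is local, and for every cycle $y$,
\[\partial h(y)=(\id-t)(\id+t+\cdots+t^k)(y)=y-t^{k+1}(y)=y.\qedhere\]
\end{proof}

\section{The mixed nerve theorem}\label{sec:mixed}

Let $\Gamma$ cover $\X$. Denote by $V$ and $W$ the vertex sets of $\X$ and $\N$, which we take to be disjoint. With the convention $\A_\varnothing=\X$, define the simplicial complex
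$$\Y=\{\tau\cup\sigma\colon\sigma\in\N,\ \tau\in\A_\sigma\}.$$
In the notation of Section~\ref{sec:fill}, we have $\Y[V]=\X$, $\Y[W]=\N$, and $\L_\sigma=\A_\sigma$, and $Q$ is the chain complex of $(\Y,\X)$. The next two lemmas hold for every cover.

\begin{lemma}\label{lem:iso}
The inclusion $\N\subseteq\Y$ induces an isomorphism in reduced homology.
\end{lemma}

\begin{proof}
For a nonempty $\tau\in\X$, the complex $\{\sigma\subseteq W\colon\tau\cup\sigma\in\Y\}$ is the full simplex on the set $\{i\in I\colon\tau\in\A_i\}$. This set is nonempty because $\Gamma$ covers $\X$, so the complex is acyclic. Lemma~\ref{lem:fill}, with $V$ and $W$ exchanged, gives $H_p(\Y,\N)=0$ for all $p$.
\end{proof}

\begin{lemma}\label{lem:union}
For every nonempty $\sigma\in\N$ and every $p$, we have $H_p(Q(\sigma))\cong\H_{p-1}(\U_\sigma)$.
\end{lemma}

\begin{proof}
Let $\Y'$ be built like $\Y$ from the cover $(\A_i)_{i\in\sigma}$ of $\U_\sigma$. The nerve of this cover is a full simplex, so $\Y'$ is acyclic by Lemma~\ref{lem:iso}. The simplices of $\Y'$ outside $\U_\sigma$ are the sets $\tau\cup\rho$ with $\varnothing\neq\rho\subseteq\sigma$ and $\tau\in\A_\rho$. Hence $Q(\sigma)$ is the chain complex of the pair $(\Y',\U_\sigma)$, and the exact sequence of this pair gives the result.
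\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We regard chains of $\N$ as elements of $Q$ through the chain map $C(\N)\to C(\Y)\to Q$. For $p=k,\ldots,\ell$, we construct a linear map $h_p\colon C_p(\N)\to Q_{p+1}$ such that
\begin{enumerate}[label=(\alph*)]
\item\label{a} $h_p(\sigma)\in Q(\sigma)$ for every $p$-simplex $\sigma$ of $\N$,
\item\label{b} $\partial h_p(z)=z$ in $Q$ for every $p$-cycle $z$ of $\N$.
\end{enumerate}

Condition~\ref{inter} is the hypothesis of Lemma~\ref{lem:fill}, since the latter is automatic for $|\sigma|>k+1$. We let $h_k$ be given by the map $h$ of that lemma.

Now let $k<p\leq\ell$, and let $\sigma$ be a $p$-simplex of $\N$. The chain $\sigma-h_{p-1}(\partial\sigma)$ lies in $Q(\sigma)$ by~\ref{a}, and it is a cycle by~\ref{b} applied to $z=\partial\sigma$. By Lemma~\ref{lem:union} and condition~\ref{union}, we have $H_p(Q(\sigma))\cong\H_{|\sigma|-2}(\U_\sigma)=0$. We can therefore choose $h_p(\sigma)\in Q_{p+1}(\sigma)$ with
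$$\partial h_p(\sigma)=\sigma-h_{p-1}(\partial\sigma).$$
Extend $h_p$ linearly. A $p$-cycle $z$ then satisfies $\partial h_p(z)=z-h_{p-1}(\partial z)=z$, which completes the construction.

Property~\ref{b} for $p=\ell$ says that the composition $\H_\ell(\N)\to\H_\ell(\Y)\to H_\ell(\Y,\X)$ is zero. The first map is an isomorphism by Lemma~\ref{lem:iso}, so the second one is zero. By the exact sequence of $(\Y,\X)$, the map $\H_\ell(\X)\to\H_\ell(\Y)\cong\H_\ell(\N)$ is surjective.
\end{proof}

The assumption that $\F$ is a field served only to choose the maps $s_\sigma$. Over a principal ideal domain, the cycles and the boundaries of a simplicial complex form free modules, so the cycles are a free direct summand of the chains and the same choice is possible. Hence the surjection in Theorem~\ref{thm:mixed} exists over every principal ideal domain, and in particular over $\Z$. By contrast, the homology-killing lemma behind the original proof fails over $\Z$, as observed in~\cite[Section 3]{MM}.

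\section{The polytopal generalization of Meshulam's lemma}\label{sec:poly}

This section is devoted to Theorem~\ref{thm:poly}. The link with nerves is that the preceding proof can be confined to a subcomplex of $\N$.

\begin{proposition}\label{prop:local}
Assume that $\Gamma$ covers $\X$ and that $\H_\ell(\X)=0$ for some $\ell\geq-1$. Let $\M$ be a subcomplex of $\N$ such that $\H_{|\sigma|-2}(\U_\sigma)=0$ for all $\sigma\in\M$ with $1\leq|\sigma|\leq\ell+1$. Then every $\ell$-cycle of $\M$ is a boundary in $\N$.
\end{proposition}

\begin{proof}
Start from $h_{-1}=0$ and construct the maps $h_p$ as above, on the chains of $\M$ only. This is possible because the choice of $h_p(\sigma)$ involves only the faces of $\sigma$ and the condition on $\U_\sigma$. Thus an $\ell$-cycle of $\M$ vanishes in $H_\ell(\Y,\X)$. As $\H_\ell(\X)=0$, it vanishes in $\H_\ell(\Y)\cong\H_\ell(\N)$.
\end{proof}

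The cover and the counting argument in the next proof come from~\cite[Sections 4 and 5]{MM}. We also use the following form of the order homotopy lemma~\cite[Corollary 10.12]{Bj95}: if $f$ is an order-preserving map from a poset $P$ to itself with $f(x)\leq x$ for all $x$, then the order complexes of $P$ and $f(P)$ are homotopy equivalent.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\X$ be the barycentric subdivision of $\K$, and let $\A_i$ be the order complex of the poset of simplices of $\K$ meeting $V_i$. These subcomplexes cover $\X$, and the simplices of their nerve $\N$ are the colour sets of the colourful simplices of $\K$. It is thus enough to find $m-d$ simplices of dimension $d+1$ in $\N$. The union $\U_\sigma$ is the order complex of the poset of simplices having a vertex with colour in $\sigma$. Deleting the vertices of the other colours is a map $f$ as above, so $\U_\sigma$ has the homology of $\K_\sigma$.

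We have $\M\subseteq\N$. Indeed, if $\sigma$ were a minimal simplex of $\M$ outside $\N$, the nerve of $(\A_i)_{i\in\sigma}$ would be the boundary of $\sigma$. Theorem~\ref{thm:mixed} with $k=-1$ and $\ell=|\sigma|-2$ would then give $\H_{|\sigma|-2}(\U_\sigma)\neq0$, contrary to the assumption.

Since $\H_d(\M)\neq0$, Proposition~\ref{prop:local} provides a chain $c\in C_{d+1}(\N)$ whose boundary is a nonzero cycle of $\M$. Choose such a $c$ with the least number $r$ of simplices. A nonzero $d$-cycle of the pseudomanifold $\M$ involves every facet, so these $r$ simplices cover all $m+1$ vertices. They also form a connected graph, where two simplices are adjacent if they share a $d$-face. Otherwise $c$ would split into two shorter chains whose boundaries have disjoint supports, and one of them would contradict the choice of $c$. Listing the simplices so that each one after the first is adjacent to an earlier one, we get $m+1\leq(d+2)+(r-1)$, that is, $r\geq m-d$.
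\end{proof}

In~\cite{MM}, Theorem~\ref{thm:poly} is stated with coefficients in a nontrivial abelian group $G$ such that $\H_d(\M,G)\cong G$. For finite $\K$, this reduces to the case of fields. If $\M$ is orientable, take $\F=\mathbb{Q}$: by the universal coefficient theorem, a homology group of a finite complex that vanishes over $G$ also vanishes over $\mathbb{Q}$. If $\M$ is not orientable, then $G\cong\H_d(\M,G)\cong\{g\in G\colon 2g=0\}$ is a vector space over $\F_2$, and one takes $\F=\F_2$.

\begin{thebibliography}{9}

\bibitem{Bj95} A.~Bj\"orner, Topological methods, in {\em Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{Bj03} A.~Bj\"orner, Nerves, fibers and homotopy groups, {\em J. Combin. Theory Ser. A} 102 (2003), 88--93.

\bibitem{BG} M.~Brun and D.~Grinberg, The Dowker theorem via discrete Morse theory, arXiv:2407.15454.

\bibitem{Cr} M.~Crainic, On the perturbation lemma, and deformations, arXiv:math/0403266.

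\bibitem{Me} R.~Meshulam, Domination numbers and homology, {\em J. Combin. Theory Ser. A} 102 (2003), 321--330.

\bibitem{MM} F.~Meunier and L.~Montejano, Different versions of the nerve theorem and colourful simplices, {\em J. Combin. Theory Ser. A} 169 (2020), 105125. Numbering refers to arXiv:1807.01005, {\em Different versions of the nerve theorem and rainbow simplices}.

\bibitem{Mo} L.~Montejano, A variation on the homological nerve theorem, arXiv:1609.03485.

\bibitem{Yo} I.~H.~R.~Yoon, Short, new proofs of Dowker duality, arXiv:2408.13136.

\end{thebibliography}

\end{document}
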